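# A multiply bounded version of Schur's partition theorem in any number of colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alladi and Berkovich refined Schur's partition theorem, which involves two primary colors, by placing two bounds on the parts. We prove a bounded theorem in $n$ primary colors for every $n$. It has $2n$ independent bounds when $n\ge3$, and for $n\le3$ each color has its own bound. Even without bounds, the key identity extends those of Schur, Göllnitz and Alladi–Andrews–Berkovich to five or more parameters. The new ingredient is a count of crossings among the secondary colors. The case $n=4$ gives the bounded four parameter identity sought by Alladi, Andrews and Berkovich. For Schur's theorem itself we allow three arbitrary bounds, with no hypothesis on their size.

*Keywords:* partitions, Schur's theorem, Göllnitz's theorem, weighted words, key identity, $q$-Hermite polynomials.

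## §1. Introduction

In 1926 Schur [14] proved the following.

**Theorem S.** *Every positive integer has as many partitions into distinct non-multiples of $3$ as it has partitions in which any two parts are at least $3$ apart and any two multiples of $3$ are at least $6$ apart.*

Alladi and Gordon [6] derived Theorem S from a theorem on integers in two primary colors $a,b$ and one secondary color $ab$, through the substitution
$$a_k\mapsto 3k-2,\qquad b_k\mapsto 3k-1,\qquad ab_k\mapsto 3k-3. \tag{1.1}$$
Alladi and Berkovich [4] made the corresponding key identity finite:
$$\sum_k q^{T_{i+j-k}+T_k}{M-i-j+k\brack k}{M-j\brack i-k}{L-i\brack j-k}=q^{T_i+T_j}{L\brack j}{M-j\brack i}. \tag{1.2}$$
For $L,M\ge i+j$ they interpreted (1.2) as a refinement of Theorem S in which $a$ and $ab$ share the bound $M$, while $b$ has the bound $L$.

With three primary colors one reaches the theorem of Göllnitz [10], whose key identity is due to Alladi, Andrews and Gordon [3]. That identity has a double bounded form [5] and a triple bounded form [7]. These were interpreted by partitions only for equal bounds, and both papers ask about unequal ones.

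Alladi, Andrews and Berkovich [1], [2] went on to four primary colors by adding a quaternary color. A bounded form of their identity is asked for in [1] and [5]. Konan [13] treated any number of colors bijectively and without bounds. His partitions must avoid certain patterns, infinitely many when $n>4$. A different hierarchy, which uses all $2^n-1$ mixtures of the colors, goes back to Andrews; see Corteel and Lovejoy [9].

Our main result is the bounded key identity (2.3) in $n$ primary colors, together with its partition form, Theorem 1 of §4. The identity is stated in §2 and proved in §3. To our knowledge its limit (2.4) is the first key identity in this hierarchy for $n\ge5$.

Theorem 2 of §4 gives Schur's theorem with three unrestricted bounds, and contains the theorem of [4]. In §5 we answer the question of [7] and bound Konan's theorem. In §6 we obtain the bounded four parameter identity.

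There are two limitations. For $n\ge4$, Theorem 1 requires the secondary bounds to have the form $L_{ij}=\ell_i+\ell_j$; for entirely unrelated bounds we obtain only the signed formula (2.5). Also, like the theorem of [4], Theorem 1 assumes that the bounds are large compared with the number of parts. We show that such an assumption cannot simply be dropped.

Throughout, $T_k=k(k+1)/2$ and $\binom k2=T_{k-1}$ for all integers $k$. We write
$$(x)_\infty=\prod_{k\ge0}(1-xq^k),\qquad (x)_K=\frac{(x)_\infty}{(xq^K)_\infty},\qquad {K\brack m}=\frac{(q^{K-m+1})_m}{(q)_m}$$
for all integers $K$, with ${K\brack m}=0$ if $m<0$. Series are formal in $A_1,\dots,A_n$, with coefficients rational in $q$ or $q^{1/2}$. Infinite products are expanded by Euler's formulas, and $[z^p]$ extracts a coefficient.

## §2. A multiply bounded key identity

The *primary* colors are $1,\dots,n$, and the *secondary* colors are the pairs $ij$ with $i<j$. We say that $ik$ and $jl$ *cross* if $i<j<k<l$. Primary colors cross nothing, and for $n\le3$ there are no crossings at all.

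Let $m=(m_e)$ be a vector of non-negative integers indexed by all the colors. Put
$$t=|m|=\sum_e m_e,\qquad X_e(m)=\sum_{f\text{ crosses }e}m_f,\qquad \operatorname{cr}(m)=\sum_{i<j<k<l}m_{ik}m_{jl},$$
and $A^m=\prod_iA_i^{m_i}\prod_{i<j}(A_iA_j)^{m_{ij}}$.

For $1\le c\le n+1$ define $F^c_e(k,K)$ by the following table. The last column comes from the $q$-binomial theorem.
$$\begin{array}{l|c|c}
 & F_e^c(k,K) & \sum_k F_e^c(k,K)x^k\\ \hline
e=i,\ i<c & q^k{K-1+k\brack k} & 1/(xq)_K\\
e=i,\ i=c & {K-1+k\brack k-1} & x/(x)_{K+1}\\
e=i,\ i>c & {K+k\brack k} & 1/(x)_{K+1}\\
e=ij,\ i\le c & q^{T_k}{K\brack k} & (-xq)_K\\
e=ij,\ i>c & q^{T_{k-1}}{K+1\brack k} & (-x)_{K+1}
\end{array}\tag{2.1}$$

Given an integer $L_e$ for each color, set $K_e=L_e+X_e(m)-t$ and
$$G(\mathbf L)=\sum_m A^m q^{T_t-\operatorname{cr}(m)}\sum_{c=1}^{n+1}\prod_e F_e^c(m_e,K_e). \tag{2.2}$$
When $n=2$, $L_1=L_{12}=M$ and $L_2=L$, the sum over $c$ telescopes. The coefficient of $A_1^iA_2^j$ is then the left side of (1.2).

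**The key identity.** *Let $L_1,\dots,L_n$ be any integers. Let $\ell_1,\dots,\ell_n$ lie all in $\mathbb Z$ or all in $\mathbb Z+\frac12$, and put $L_{ij}=\ell_i+\ell_j$. Then*
$$G(\mathbf L)=\sum_{p\ge0}q^{T_p}[z^p]\prod_{i=1}^n\frac{(-A_iq)_{\lfloor \ell_i-p/2\rfloor}}{\bigl(A_izq^{\lceil \ell_i-p/2\rceil}\bigr)_{L_i-p-\lceil \ell_i-p/2\rceil+1}}. \tag{2.3}$$

Each monomial in the $A_i$ has as its coefficient, on either side, a finite sum of products of $q$-binomial coefficients and powers of $q$. For $n\le3$ any integers $L_{ij}$ can be written as $\ell_i+\ell_j$, so all the bounds are independent.

As $\ell_i$ and $L_i-\ell_i$ tend to infinity, (2.3) becomes
$$\sum_m\frac{A^m\,q^{T_t-\operatorname{cr}(m)+\sum_{i<j}T_{m_{ij}}}}{\prod_e(q)_{m_e}}\Bigl\{\sum_{c=1}^{n}q^{m_1+\dots+m_{c-1}-\sum_{c<i<j}m_{ij}}(1-q^{m_c})+q^{m_1+\dots+m_n}\Bigr\}=\prod_{i=1}^n(-A_iq)_\infty. \tag{2.4}$$
For $n=2$ and $n=3$ these are the key identities of [6] and [3]. The case $n=4$ is discussed in §6. We denote the left side of (2.4) by $G(\infty)$.

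The first step of the proof separates the bounds from the rest of the sum. For arbitrary integers $L_e$ we claim that
$$G(\mathbf L)=G(\infty)\,R(\mathbf L),\qquad R(\mathbf L)=\sum_r\frac{(-1)^{|r|}A^r\,q^{\operatorname{cr}(r)-\binom{|r|}2+\sum_i\binom{r_i}2+\sum_er_e(L_e+1)}}{\prod_e(q)_{r_e}}. \tag{2.5}$$

Each entry in the last column of (2.1) equals its value at $K=\infty$ times a factor independent of $c$. This factor is $(xq^{K+1})_\infty$ for a primary color and $1/(-xq^{K+1})_\infty$ for a secondary one. Hence
$$F_e^c(m_e,K_e)=\sum_{r_e+s_e=m_e}F_e^c(s_e,\infty)\,\frac{(-1)^{r_e}q^{r_e(K_e+1)}}{(q)_{r_e}}\times\begin{cases}q^{\binom{r_e}2},&e\text{ primary},\\ 1,&e\text{ secondary}.\end{cases}$$
For $m=r+s$ we have
$$T_t-|r|\,t=T_{|s|}-\binom{|r|}2,\qquad \sum_er_eX_e(m)-\operatorname{cr}(m)=\operatorname{cr}(r)-\operatorname{cr}(s).$$
So the sums over $r$ and $s$ in (2.2) separate, which proves (2.5). It remains to evaluate the two factors.

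## §3. Proof using $q$-Hermite polynomials

Put $\theta(k)=(-1)^kq^{\binom k2}$. Let $\Theta$ be the linear functional on Laurent polynomials in $y$ given by $\Theta[y^{2k}]=\theta(k)$ and $\Theta[y^{2k+1}]=0$ for $k\in\mathbb Z$. Write
$$f_a=\frac1{(ay)_\infty(a/y)_\infty},\qquad \tilde f_a=\frac1{(aqy)_\infty(a/y)_\infty}.$$

**Lemma.** *For $1\le c\le n$, summing over the secondary variables only,*
$$\Omega_c:=\sum_{(m_{ij})}q^{\operatorname{cr}(m)+\sum_{c<i<j}m_{ij}}\prod_{i<j}\frac{(a_ia_j)^{m_{ij}}}{(q)_{m_{ij}}}=\Theta\bigl[f_{a_1}\cdots f_{a_c}\,\tilde f_{a_{c+1}}\cdots\tilde f_{a_n}\bigr]. \tag{3.1}$$

The case $c=n$ is a form of the crossing formula of Ismail, Stanton and Viennot [12] for integrals of products of $q$-Hermite polynomials. We need the mixed case as well.

*Proof.* Let
$$H_r=\sum_k{r\brack k}y^{r-2k},\qquad \tilde H_s=q^{s/2}H_s(q^{1/2}y)=\sum_k{s\brack k}q^ky^{2k-s}.$$
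Then $f_a=\sum a^rH_r/(q)_r$ and $\tilde f_a=\sum a^s\tilde H_s/(q)_s$. Rogers' linearization formula [11, §13.1] states that
$$H_rH_s=\sum_k{r\brack k}{s\brack k}(q)_kH_{r+s-2k}.$$
It gives
$$f_aH_r=\sum_{k,o\ge0}{r\brack k}\frac{a^{k+o}}{(q)_o}H_{r-k+o},\qquad \tilde f_a\tilde H_s=\sum_{k,o\ge0}{s\brack k}\frac{a^{k+o}q^k}{(q)_o}\tilde H_{s-k+o}. \tag{3.2}$$

By the finite $q$-binomial theorem,
$$\Theta[y^{2k-r}H_r]=\theta(k)(q^{1-k})_r,\qquad \Theta[y^{2k+s}\tilde H_s]=\theta(k)(q^{1+k})_s.$$
Thus $\Theta[y^jH_r]$ vanishes for $-r<j\le r$ and equals $(q)_r$ for $j=-r$. Likewise $\Theta[y^j\tilde H_s]$ vanishes for $-s\le j<s$. Therefore
$$\Theta[\tilde H_sH_r]=\delta_{rs}(q)_r .$$

It follows that for any linear combination $\Phi$ of the $\tilde H_s$,
$$\Theta[\Phi\tilde f_aH_r]=\Theta\Bigl[\Phi\sum_{k,o\ge0}{r\brack k}\frac{a^{k+o}q^o}{(q)_o}H_{r-k+o}\Bigr]. \tag{3.3}$$
Indeed, for $\Phi=\tilde H_s$ both sides equal
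$$\sum_u \frac{(q)_r(q)_s\,a^{r-u}(aq)^{s-u}}{(q)_u(q)_{r-u}(q)_{s-u}}.$$

Now start from $H_0=1$ and absorb the factors on the right of (3.1) in order. Use (3.2) for the first $c$ factors and (3.3) for the others. Since $\Theta[H_r]=\delta_{r0}$, the result is
$$\sum\prod_{j=1}^n{\nu_{j-1}\brack k_j}\frac{a_j^{k_j+o_j}}{(q)_{o_j}}\prod_{j>c}q^{o_j},\qquad \nu_j=\nu_{j-1}-k_j+o_j,\quad \nu_0=\nu_n=0.$$

Regard step $j$ as closing $k_j$ of the $\nu_{j-1}$ open arcs and opening $o_j$ new ones. Let $\nu_{ij}$ be the number of arcs opened at step $i$ and still open before step $j$. The $q$-Vandermonde sum gives
$${\nu_{j-1}\brack k_j}=\sum_{\sum_im_{ij}=k_j}q^{\sum_{i<i'<j}m_{ij}(\nu_{i'j}-m_{i'j})}\prod_{i<j}{\nu_{ij}\brack m_{ij}},$$
where $m_{ij}$ counts the arcs from $i$ to $j$. All arcs are eventually closed, so $\nu_{ij}=\sum_{l\ge j}m_{il}$ and $o_i=\sum_{j>i}m_{ij}$. The displayed exponents therefore add up to $\operatorname{cr}(m)$. Also
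$$\frac1{(q)_{o_i}}\prod_{j>i}{\nu_{ij}\brack m_{ij}}=\prod_{j>i}\frac1{(q)_{m_{ij}}}.$$
This proves (3.1). ∎

**Proof of (2.4).** Write
$$P(x)=\prod_i\frac1{(A_ix)_\infty}=\sum_\alpha h_\alpha x^\alpha,\qquad \frac1{P(x)}=\sum_\gamma\bar h_\gamma x^\gamma .$$
The coefficients in (2.4) are rational functions, so we may replace $q$ by $1/q$. This sends $1/(q)_k$ to $(-1)^kq^{T_k}/(q)_k$. The right side becomes $P(-1)$. After summing over the primary variables, the left side becomes
$$\Sigma=\sum_tq^{-T_t}[z^t]\,\frac1{P(qz)}\sum_{c=1}^{n+1}w_c\,\Omega_c .$$
Here $a_i=A_i\sqrt{-z}$, $\Omega_{n+1}=\Omega_n$, and
$$w_c=A_cz\prod_{i<c}(1-A_iz)\quad(c\le n),\qquad w_{n+1}=\prod_i(1-A_iz).$$

By the Lemma, for $c\le n$,
$$\Omega_c=\sum_{\alpha+\beta=2g}(-z)^g\,\theta(g-\beta)\,h_\beta\,[x^\alpha]\frac{P(qx)}{\prod_{i\le c}(1-A_ix)}.$$
Put $\Pi_c=\prod_{i\le c}(1-A_iz)/(1-A_ix)$. For $c\le n$,
$$\frac{w_c}{\prod_{i\le c}(1-A_ix)}=\frac{z(\Pi_c-\Pi_{c-1})}{x-z},$$
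and the term $c=n+1$ contributes $\Pi_n$. The total over $c$ is $(x\Pi_n-z)/(x-z)$. Hence
$$\Sigma=\sum_{\alpha+\beta=2g}\ \sum_{\gamma\ge0}(-1)^\beta q^{\binom{g-\beta}2-T_{g+\gamma}}\,h_\beta\,[x^\alpha z^\gamma]\,\frac1{x-z}\Bigl(x\frac{P(x)}{P(z)}-z\frac{P(qx)}{P(qz)}\Bigr).$$
Expanding in powers of $z/x$ shows that the last coefficient is
$$\sum_{d\ge0}h_{\alpha+d}\bar h_{\gamma-d}-q^{\alpha+\gamma}\sum_{d\ge1}h_{\alpha+d}\bar h_{\gamma-d}.$$

Collect the terms $h_uh_\beta\bar h_v$ with $u=\alpha+d$ and $v=\gamma-d$. Put $N=u+v+\beta$, so that $g+\gamma=N-g$, and let
$$E(g)=\binom{g-\beta}2-T_{N-g}.$$
Then $E(g+1)-E(g)=u+v=\alpha+\gamma$. So $h_uh_\beta\bar h_v$ is multiplied by $(-1)^\beta$ times
$$\sum_{\beta\le2g\le u+\beta}q^{E(g)}-\sum_{\beta\le2g<u+\beta}q^{E(g+1)}=q^{E(\lceil\beta/2\rceil)}-\begin{cases}q^{E((u+\beta+1)/2)},&u+\beta\text{ odd},\\0,&u+\beta\text{ even}.\end{cases}$$

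For $u+\beta$ odd, the exponent
$$E\Bigl(\frac{u+\beta+1}2\Bigr)=\frac{(u-\beta)^2-1}8-T_{N-(u+\beta+1)/2}$$
is symmetric in $u$ and $\beta$, while $(-1)^\beta$ changes sign when they are exchanged. These terms cancel in pairs.

The remaining exponent $E(\lceil\beta/2\rceil)$ depends only on $\beta$ and $N$. Since $\sum_{u+v=N-\beta}h_u\bar h_v=\delta_{N\beta}$, only $N=\beta$ survives, and then $E$ vanishes identically. Thus $\Sigma=\sum(-1)^\beta h_\beta=P(-1)$. ∎

**Proof of (2.3).** By (2.4) and (2.5), we must show that the right side of (2.3), divided by $\prod(-A_iq)_\infty$, equals $R(\mathbf L)$. This time write
$$P(x)=\prod_i\frac1{(A_iq^{\ell_i}x)_\infty}=\sum h_\alpha x^\alpha,\qquad U(z)=\prod_i(A_iq^{L_i+1}z)_\infty=\sum U_\sigma z^\sigma .$$
In $R(\mathbf L)$, sum the primary variables by Euler's formula. Sum the secondary ones by the Lemma, with $c=n$ and $a_i=A_iq^{\ell_i}$. This gives
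$$R(\mathbf L)=\sum_\sigma\sum_{\alpha+\beta=2g}(-q)^gq^{-\binom{\sigma+g}2}\theta(g-\beta)\,U_\sigma h_\alpha h_\beta. \tag{3.4}$$

Let $\epsilon_p\in\{0,\frac12\}$ be the fractional part of $\ell_i-p/2$. It is independent of $i$ and alternates with $p$. The quotient in question is
$$\sum_pq^{T_p}P\bigl(-q^{1-p/2-\epsilon_p}\bigr)\,[z^p]\,U(zq^{-p})P\bigl(zq^{\epsilon_p-p/2}\bigr).$$
Expanding, with $p=\sigma+\alpha$, turns this into
$$\sum_{\sigma,\alpha,\beta}(-1)^\beta q^{S+(\epsilon_{\sigma+\alpha}-\frac14)(\alpha-\beta)}U_\sigma h_\alpha h_\beta,\qquad S=\frac{\sigma-(\sigma+\alpha)(\sigma+\beta)}2+\frac{3(\alpha+\beta)}4 .$$
Note that $S$ is symmetric in $\alpha,\beta$ and that $\epsilon_{\sigma+\alpha}-\frac14=\pm\frac14$.

If $\alpha+\beta$ is odd, exchanging $\alpha$ and $\beta$ preserves the exponent and reverses the sign. So these terms cancel.

If $\alpha+\beta=2g$, the exchange preserves both $\epsilon_{\sigma+\alpha}$ and the sign. Applying it to the terms with $\epsilon_{\sigma+\alpha}=\frac12$, we may take every exponent to be
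$$S-\frac{\alpha-\beta}4=g-\binom{\sigma+g}2+\binom{g-\beta}2 .$$
The sum is now (3.4). ∎

## §4. Combinatorial interpretation

Following [3] and [13], order the colors by
$$12<13<\dots<1n<1<23<\dots<2n<2<\dots<(n-1)n<n-1<n .$$
A *Type-1 partition* is a sequence $\pi_1>\dots>\pi_t\ge1$ of colored integers subject to two rules.

- A part equal to $1$ has a primary color.
- The difference $\pi_r-\pi_{r+1}$ may equal $1$ only if $\pi_r$ has the higher color, or if both parts have the same primary color.

Let $m_e$ be the number of parts of color $e$. The *content* of $\pi$ is the exponent vector $(N_1,\dots,N_n)$ of $A^m$, and we put $N=N_1+\dots+N_n$. Write $\operatorname{cr}(\pi)=\operatorname{cr}(m)$ for the number of pairs of parts whose colors cross.

Call $\pi$ *bounded by* $\mathbf L$ if every part $\pi_r$, of color $e$ say, satisfies
$$\pi_r+r-1\le L_e+X_e(m). \tag{4.1}$$
This is the type of bound used in [4]. To see this, take $n=2$, $L_1=L_{12}=M\ge L=L_2$, and let $l$ count the indices with $\pi_r+r-1>L$. As $\pi_r+r$ is non-increasing, exactly $l$ parts are at least $L-l+2$, and the others are at most $L-l$. Then (4.1) says that all parts are at most $M$ and all $b$-parts are at most $L-l$. These are the conditions of [4, Theorem 2].

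**The left side of (2.3).** Define the *reduced parts* $\rho_r=\pi_r-(t-r+1)\ge0$. The gap rule says that they are non-increasing, that equal ones come in non-increasing order of color, and that none is repeated in the same secondary color. So $\pi$ is determined by its reduced parts in each color separately, and $|\pi|=T_t+\sum\rho_r$. Condition (4.1) becomes $\rho_r\le K_e$.

If $\rho_t=0$, its color is primary; call it $c$. Otherwise put $c=n+1$. Then $0$ must occur in color $c$ (when $c\le n$), may occur in higher colors, and cannot occur in lower ones. For $K_e\ge0$, the generating function of the reduced parts of color $e$ is therefore $F_e^c(m_e,K_e)$.

Since $t\le N$, we have proved the following.

> $(*)$ If every $L_e\ge N$, the coefficient of $\prod A_i^{N_i}$ in $G(\mathbf L)$ is $\sum q^{|\pi|-\operatorname{cr}(\pi)}$, taken over the Type-1 partitions of that content bounded by $\mathbf L$.

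**The right side of (2.3).** Let $\lambda$ consist of $N_i$ distinct parts in each primary color $i$. Give a part $k$ of color $i$ the *level* $k-\ell_i$. List the parts $\lambda_1,\dots,\lambda_N$ by decreasing level, breaking ties by decreasing color. Denote their levels by $d_r$ and their colors by $c_r$.

Let $p\ge0$ be the least integer such that $p=N$ or $d_{p+1}\le-p/2$. We call $\lambda_1,\dots,\lambda_p$ the *leading parts*; $p$ plays the role of the side of a Durfee square. Call $\lambda$ *admissible* if

(i) $d_r-d_{r+1}\ge1$ for $r<p$, with strict inequality when $c_r<c_{r+1}$;

(ii) $\lambda_r+r-1\le L_{c_r}$ for $r\le p$.

Subtract $p-r+1$ from $\lambda_r$ for each $r\le p$. Condition (i) says exactly that the results are listed in non-increasing order of level and then of color, so they form a multiset. If $p\ge1$, minimality gives $d_p\ge1-p/2$. Together with (ii), this says that the members of color $i$ in the multiset lie in the interval
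$$\bigl[\lceil\ell_i-p/2\rceil,\ L_i-p\bigr].$$
The non-leading parts of color $i$ are arbitrary distinct parts not exceeding $\lfloor\ell_i-p/2\rfloor$.

Conversely, suppose that $p/2\le\ell_i\le L_i-p/2$ for all $i$. Then any such data produce positive parts with $d_r\ge1+p/2-r>-(r-1)/2$ for $r\le p$, so the same $p$ is recovered. Under this assumption the $p$-th term on the right of (2.3) generates the admissible $\lambda$ with $p$ leading parts.

As $p\le N$, identity (2.3) and $(*)$ give our main theorem.

**Theorem 1.** *Let $N_1,\dots,N_n$ be non-negative integers with sum $N$. Let $L_1,\dots,L_n$ be integers, let $\ell_1,\dots,\ell_n$ lie all in $\mathbb Z$ or all in $\mathbb Z+\frac12$, and suppose that*
$$N/2\le\ell_i\le L_i-N/2\qquad(1\le i\le n).$$
*Put $L_{ij}=\ell_i+\ell_j$.*

*Let $V(w)$ be the number of admissible partitions of $w$ having $N_i$ distinct parts of color $i$ for each $i$.*

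*Let $S(w)$ be the number of Type-1 partitions $\pi$ of content $(N_1,\dots,N_n)$, bounded by $\mathbf L$, with $|\pi|-\operatorname{cr}(\pi)=w$.*

*Then $V(w)=S(w)$.*

For sufficiently large bounds, both admissibility and (4.1) are automatic. What remains is an $n$-color Göllnitz theorem with no quaternary color and no forbidden patterns. For example, take content $(1,1,1,1)$ and $w=5$. Clearly $V(5)=4$, and $S(5)$ counts
$$3_{34}+2_{12},\qquad 3_{23}+2_{14},\qquad 4_{24}+2_{13},\qquad 4_{13}+2_{24}.$$

The size hypothesis cannot be omitted. For $n=2$, $N_1=N_2=1$, $\ell_1=L_1=2$ and $\ell_2=L_2=0$, we get $S(2)=1$ but $V(2)=0$.

**Two colors, arbitrary bounds.** For Schur's theorem a different description works with no hypothesis. We use the bijection of Alladi and Gordon [6], which builds on Bressoud [8] and is also used in [4], and we follow each color through it. Write $a,b,ab$ for the colors $1,2,12$.

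Let $\pi$ have content $(i,j)$ and $k$ parts of color $ab$, so that $t=i+j-k$. Let $\rho'_1\ge\dots\ge\rho'_{j-k}\ge0$ be its reduced $b$-parts. Let $\rho_1\ge\dots\ge\rho_i$ now denote the other reduced parts, in their order of occurrence, and put $\rho_{i+1}=0$.

Let $\Gamma\subseteq\{1,\dots,i\}$ be the set of positions of the $ab$-parts in this last list. The only further restriction is that $\rho_r>\rho_{r+1}$ for $r\in\Gamma$. Define
$$\alpha_r=\rho_r-\#\{g\in\Gamma:g\ge r\}+i-r+1,\qquad \beta=\Gamma\cup\{\rho'_s+t-s+1:1\le s\le j-k\}.$$
This is a bijection onto the pairs $(\alpha,\beta)$ of partitions into $i$ and $j$ distinct parts, since $\Gamma$ is recovered as the set of parts of $\beta$ not exceeding $i$. Moreover $|\alpha|+|\beta|=|\pi|$, and
$$\rho_r+t=\alpha_r+r-1+\#\{s:\beta_s\ge r\},\qquad \rho'_s+t=\beta_s+s-1 .$$
These are the quantities bounded in (4.1). It is enough to test the first reduced part of each color, which gives the following.

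**Theorem 2.** *Let $i,j\ge0$ and let $L_a,L_b,L_{ab}$ be arbitrary integers. The Type-1 partitions of $w$ of content $(i,j)$ bounded by $(L_a,L_b,L_{ab})$ are equinumerous with the pairs $(\alpha,\beta)$ of partitions into $i$ and $j$ distinct parts, of total size $w$, such that*

(a) *$\alpha_u+j\le L_a$, if the least positive integer $u$ missing from $\beta$ satisfies $u\le i$;*

(b) *every part of $\beta$ is at most $\max(i,L_b)$;*

(c) *$\alpha_v+v-1+j\le L_{ab}$, if $\beta$ has a least part $v$ and $v\le i$.*

Under (1.1) this is Theorem S with a separate bound for each residue class. The $r$-th largest part, increased by $3(r-1)$, is at most $3L_a-2$, $3L_b-1$ or $3L_{ab}-3$, according as it is $\equiv1,2$ or $0\pmod 3$.

Suppose that $L_a=L_{ab}=M$ and $L_b=L$. One of $u,v$ equals $1$, so (a) and (c) together say that all parts of $\alpha$ are at most $M-j$. We recover Theorems 2 and 3 of [4], with the hypothesis $L,M\ge i+j$ weakened to $L\ge i$. When $L<i$, the bound $L$ on $\beta$ must be replaced by $i$.

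## §5. Other connections

**The triple bounded Göllnitz identity.** Take $n=3$, $L_{12}=L_2$ and $L_{13}=L_{23}=L_3$. The coefficient of $A_1^iA_2^jA_3^k$ in $G(\mathbf L)$ is then the polynomial studied by Berkovich and Riese. They proved [7, Theorem 5] that it equals
$$\sum_{s\ge0}q^{s(L_3+2)-T_s+T_{i-s}+T_{j-s}+T_{k-s}}{L_1-s\brack i-s}{L_2-i\brack j-s}{L_2-i-j+s\brack s}{L_3-i-j\brack k-s},$$
and asked for a corresponding partition theorem.

Theorem 1 supplies one when $N\le L_2\le2\min(L_1,L_3)-N$, and allows six bounds instead of three. Their own sum can also be interpreted, for all $L_1,L_2,L_3\ge i+j+k$. Its summand regroups as
$$q^{T_i}{L_1-s\brack i-s}\cdot q^{T_j}{L_2-i\brack j}\cdot q^{T_{k-s}}{L_3-i-j\brack k-s}\,q^{s(L_3-i-j)+T_s}{j\brack s}.$$
By $(*)$, the Type-1 partitions of $w$ of content $(i,j,k)$ bounded by $\mathbf L$ are therefore equinumerous with the following triples of total size $w$:

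- $k$ distinct parts of color $3$, each at most $L_3-i$;
- $j$ distinct parts of color $2$, each at most $L_2-i$;
- $i$ distinct parts of color $1$, each at most $L_1$, which include $1,\dots,s$, where $s$ is the number of parts of color $3$ exceeding $L_3-i-j$.

**Konan's partitions.** Konan [13, §§3–5] constructs a bijection $\Phi$, preserving size and content, from all the partitions $\lambda$ of §4 onto a set $\mathcal E_1$ of colored partitions. For $n\le3$, $\mathcal E_1$ is the set of Type-1 partitions.

We need only the first stage of $\Phi$. List $\lambda$ by decreasing size and then color. If no two consecutive parts violate the Type-1 gap rule, then $\Phi(\lambda)=\lambda$. Otherwise the first offending pair $\lambda_r,\lambda_{r+1}$ is merged into one secondary part. This part moves left by the steps $(x,s)\mapsto(s+1,x-1)$ for as long as it violates the gap rule with its left neighbor $x$. Later stages do not alter it or the parts to its left.

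A violation implies $x\le s+1$, and its absence implies $x\ge s+1$. Hence the largest part of $\Phi(\lambda)$ is
$$\max(\lambda_1,\ \lambda_r+\lambda_{r+1}+r-1).$$

Now take $L_i=L\ge0$ and $\ell_i=L/2$. Since $\lambda_r-\lambda_{r+1}$ is $0$ or $1$, the part $\lambda_{r+1}$ is leading exactly when
$$\min(2\lambda_r+r-1,\ 2\lambda_{r+1}+r)=\lambda_r+\lambda_{r+1}+r-1>L.$$
This is precisely when (i) fails. Given (i), condition (ii) is equivalent to $\lambda_1\le L$. So $\lambda$ is admissible if and only if no part of $\Phi(\lambda)$ exceeds $L$.

Condition (ii) also forces $p\le L$, and in that range the dissection of §4 applies whatever the content. We obtain the following.

**Theorem 3.** *For all $n\ge1$ and $L\ge0$, the generating function of the partitions in $\mathcal E_1$ with all parts at most $L$, counted by size and content, is*
$$\sum_{p=0}^Lq^{T_p}[z^p]\prod_{i=1}^n\frac{(-A_iq)_{\lfloor(L-p)/2\rfloor}}{\bigl(A_izq^{\lceil(L-p)/2\rceil}\bigr)_{\lfloor(L-p)/2\rfloor+1}} .$$

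## §6. A bounded four parameter identity

Rename the parameters $A,B,C,D$ when $n=4$. The only colors that cross are $13$ and $24$, and their variables can be summed by
$$\sum_{u,v}q^{T_u+T_v-uv}{K+v\brack u}{K'+u\brack v}x^uy^v=\frac{(-xq)_K(-yq)_{K'}}{(xyq)_{K+K'+1}}. \tag{6.1}$$

To prove (6.1), split each binomial coefficient as in the proof of (2.5). The left side factors as
$$\sum_{u,v}\frac{q^{T_u+T_v-uv}x^uy^v}{(q)_u(q)_v}\cdot\sum_{u,v}\frac{q^{uv}(-xq^{K+1})^u(-yq^{K'+1})^v}{(q)_u(q)_v}.$$
The $q$-binomial theorem gives
$$\sum_{u,v}\frac{q^{uv}X^uY^v}{(q)_u(q)_v}=\frac{(XY)_\infty}{(X)_\infty(Y)_\infty},$$
which evaluates the second factor. Replacing $q$ by $1/q$ in this formula shows that the first factor is $(-xq)_\infty(-yq)_\infty/(xyq)_\infty$. This proves (6.1).

In (2.2), mark the number of parts by $z$ and sum over $m$ using (2.1) and (6.1). For $c=1$, formula (6.1) is applied with $y/q$ and $K'+1$ in place of $y$ and $K'$. For arbitrary integers $L_e$ the result is
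$$G(\mathbf L)=\sum_{t\ge0}q^{T_t}[z^t]\ \frac{\mathcal N(z)\,\prod_{i<j}(-A_iA_jzq)_{L_{ij}-t}}{(ABCDz^2)_{L_{13}+L_{24}-2t+2}\ \prod_i(A_iz)_{L_i-t+1}}, \tag{6.2}$$
where
$$\mathcal N(z)=Az(1+BCz)(1+BDz)(1+CDz)+(1-Az)(1-ABCDz^2)\bigl\{Bz(1+CDz)+(1-Bz)\bigr\}.$$
**When $L_{ij}=\ell_i+\ell_j$, the right side of (6.2) therefore equals the right side of (2.3).** This is a bounded four parameter identity with eight independent bounds.

To identify its limit, let the bounds tend to infinity. Expand $1/(ABCDz^2)_\infty$ with summation variable $Q$, and write $t=\tau+2Q$ with $\tau=|m|$. We obtain
$$\sum_{m,Q}\frac{A^m(ABCD)^Q\,q^{T_{\tau+2Q}+\sum_{i<j}T_{m_{ij}}-m_{23}-m_{24}-m_{34}}}{(q)_Q\prod_e(q)_{m_e}}\Bigl\{1-q^{m_1}+q^{m_1+m_{23}+m_{24}+Q}\bigl(1-q^{m_2}+q^{m_2+m_{34}}\bigr)\Bigr\}$$
$$=(-Aq)_\infty(-Bq)_\infty(-Cq)_\infty(-Dq)_\infty .$$
Since $T_{\tau+2Q}=T_\tau+2Q\tau+4T_{Q-1}+3Q$, this is the key identity of Alladi, Andrews and Berkovich [1, (2.6)], proved in [2]. Thus (6.2) and (2.3) answer the question raised in [1, §4] and [5, §5]. They also show that the quaternary color of [1] arises from the single crossing pair $13,24$.
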